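\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Definition}[equation]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ext}{{}^{\mathrm{ext}}\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\uc}{\underline{\mathbf{c}}}
\newcommand{\bk}{\mathbf{k}}
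\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\su}{\mathsf{u}}

\begin{document}

\title{Strings, shuffle algebras, quantized zastavas, and spherical generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah and Weekes proved that, for any quiver, the positive part of the limit
quantized zastava is a shuffle algebra. They deduced Negu\c{t}'s conjecture that
the localized shuffle algebra is spherically generated. We give a short
elementary proof of both theorems, over the same base ring and with the same
explicit set of denominators. The main tool is an operator that removes one
string of variables from a shuffle element. The quantized closed embeddings of
zastava spaces and the limit monopole formula follow as by-products.
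\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the work of Muthiah and Weekes \cite{MW} on quantized zastava
spaces. These are algebras $\cA(\bv)$, attached to a quiver and a dimension
vector $\bv$ by a variant of the Braverman-Finkelberg-Nakajima construction of
Coulomb branches. Muthiah and Weekes form their limit $\cA$, identify its
positive part $\cA^+$ with a shuffle algebra $\cS$, and use Coulomb branches to
show that $\cS$ is spherically generated after localization.

We prove the same theorems by working on the shuffle side from the start. The
argument has three steps.
\begin{enumerate}
\item The algebra $\cS$ is generated by explicit elements, which we call
columns. The only computation required is one telescoping product.
\item A single commutation relation gives a homomorphism from $\cS$ to
difference operators, sending columns to fundamental monopole operators. Its
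kernel can be read off, and this yields both the inverse system and its limit.
\item A partition of unity writes each column as a sum of products of elements
in one variable.
\end{enumerate}

\subsection{Main results}
Let $Q=(I,E)$ be any finite quiver; loops and multiple edges are permitted. Let
$\kk$ be a commutative ring containing $\QQ$, and put
$R=\kk[\hbar,\theta_e : e\in E]$.

\subsubsection{Shuffle algebras and the limit quantized zastava}
(See \S\S\ref{sec:strings}--\ref{sec:limit}.)
Write $\ext$ for the extension of $\cS$ by a Cartan part.

\begin{Theorem}\label{thm:iso}
For each $\bv\in\NN^I$, the Finkelberg-Frassek-Tsymbaliuk (FFT) homomorphism is
a surjection $\Phi^+_\bv:\cS\to\cA^+(\bv)$ of $\ZZ^I\times\ZZ$-graded
$R$-algebras, and it extends to a surjection $\Phi_\bv:\ext\to\cA(\bv)$. For
$\bv'\le\bv$ there is a unique graded surjection
$\Phi_{\bv,\bv'}:\cA(\bv)\to\cA(\bv')$ with
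$\Phi_{\bv'}=\Phi_{\bv,\bv'}\circ\Phi_\bv$, and it respects fundamental monopole
operators. The induced maps to the graded limits are isomorphisms:
\[
\cS\xrightarrow{\ \sim\ }\cA^+=\varprojlim\cA^+(\bv),
\qquad
\ext\xrightarrow{\ \sim\ }\cA=\varprojlim\cA(\bv).
\]
\end{Theorem}

The proof also computes the Hilbert series of $\cA^+$ and $\cA$, see Corollary
\ref{cor:hilbert}.

\subsubsection{Spherical generation}
(See \S\ref{sec:spherical}.)
The doubled quiver $\overline Q$ has an arrow $e$ and a reversed arrow $\bar e$
for each $e\in E$. Give them the weights
\begin{equation}\label{eq:weights}
t_e=\tfrac12\hbar-\theta_e,\qquad t_{\bar e}=\tfrac12\hbar+\theta_e .
\end{equation}
Let $M\subset R$ be the multiplicative set generated by the sums
$t_{h_1}+\dots+t_{h_\ell}$ along closed paths $(h_1,\dots,h_\ell)$ in
$\overline Q$, with $\ell\ge1$. Up to signs, this is the set used in
\cite[\S6]{MW}. Let $\cS'\supseteq\cS$ be the shuffle algebra defined by the
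3-variable wheel conditions alone.

\begin{Theorem}\label{thm:spherical}
We have $\cS'[M^{-1}]=\cS[M^{-1}]$, and this algebra is generated over
$R[M^{-1}]$ by its elements in one variable. Hence $\cA^+[M^{-1}]$,
$\cA[M^{-1}]$ and all $\cA(\bv)[M^{-1}]$ are spherically generated.
\end{Theorem}

Extending scalars to $\operatorname{Frac}R$ gives Negu\c{t}'s conjecture
\cite[Conjecture 2.12]{N3}, in the form established in \cite{MW}.

\subsection{Relation to other work}
The two theorems above are due to Muthiah and Weekes. Jindal and Negu\c{t}
\cite{JN2} independently proved spherical generation over the fraction field,
also allowing certain specialized parameters, which we do not consider. Our
contribution is the proof.

Generation by columns was proved, up to normalization, in
\cite[Proposition 3.9]{N2} and \cite[Theorem 2.6]{JN1} in the trigonometric
setting, and in \cite[Theorem 2.4]{JN2} and \cite[\S5]{MW} in the rational
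setting. Those proofs use a Gordon filtration as in \cite{FHHSY}: all variables
are specialized according to a multipartition, and leading terms are compared by
counting linear factors with multiplicity. We use a recursive form of the same
filtration, in which one longest string is specialized and the other variables
stay free. The linear factors involving those variables are then distinct, and
the quotient is again a shuffle element. The model for this is the clustering
recursion for symmetric polynomials that vanish when $k+1$ variables coincide,
familiar from the quantum Hall effect \cite{CGT,AKS,Read}.

The homomorphism of \S\ref{ssec:FFT} originates in \cite{GKLO,FT,FrT}, and its
values on columns appear in \cite{FT,Ts,JN1}. We include a short construction
for arbitrary quivers. The maps $\Phi_{\bv,\bv'}$ are built in
\cite[\S2.6]{MW} from a separate ``adding defect'' homomorphism, which is not
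needed here.

For spherical generation, \cite{MW} adapts a theorem of Weekes \cite{W} to each
$\cA(\bv)$, passes to the limit with uniform denominators, and descends to
$\cA^+$ through a triangular decomposition. The proof in \cite{JN2} passes
through the trigonometric shuffle algebra, whose spherical generation is the
main theorem of \cite{N1}. We use neither theorem. We do borrow from
\cite{W} and \cite[\S6]{MW} the idea of showing that an ideal is the unit ideal
by excluding oriented cycles, and we apply it directly to the shuffle kernels.

\section{Preliminaries}\label{sec:prelim}

The spaces below are kernels or images of linear maps defined over $\QQ$, and the
inverse systems will turn out to be eventually constant in each degree. Thus all
our statements follow by base change from the case $\kk=\QQ$, which we assume
from now on. In particular, polynomial rings over $R$ have unique factorization.
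Tensor products are over $R$, and $0\in\NN$.

\subsection{Colored variables}
Every variable has a color in $I$. A finite set $X$ of variables has a size
$|X|\in\NN^I$, and $\alpha_i$ denotes the size of one variable of color $i$. Let
$\cV_\bk$ be the ring of polynomials over $R$ in a set of variables of size
$\bk$ that are symmetric in each color. For a function $F$ of two variables we
abbreviate $F(X,Y)=\prod_{x\in X,\,y\in Y}F(x,y)$.

For $x$ of color $i$ and $y$ of color $j$, define
\begin{gather*}
T(x,y)=\prod_{e:i\to j}(y-x-t_e)\prod_{e:j\to i}(x-y+t_{\bar e}),\\
\zeta(x,y)=\Big(\frac{x-y-\hbar}{x-y}\Big)^{\delta_{ij}}T(x,y),
\qquad
\eta(x,y)=\frac{\prod_{e:i\to j}(y-x-t_e)}{(x-y)^{\delta_{ij}}},
\end{gather*}
where $e$ runs over arrows of $Q$. Up to sign, $T(x,y)$ is the product of
$y-x-t_h$ over all arrows $h:i\to j$ of $\overline Q$. We also put
\[
\Omega(X)=\prod_{\substack{x\ne x'\in X\\ \text{of the same color}}}(x-x'-\hbar).
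\]
Since $t_e+t_{\bar e}=\hbar$, we have
\begin{align}
T(y,x+\hbar)&=T(x,y),\label{eq:T}\\
\eta(x,y)\,\eta(y,x+\hbar)&=\zeta(x,y)/\Omega(\{x,y\}).\label{eq:eta}
\end{align}

\subsection{Quantized zastava and fundamental monopole operators}
For $\bv\in\NN^I$ let $[\bv]=\{(i,r): i\in I,\ 1\le r\le v_i\}$. To $p=(i,r)$
attach a variable $w_p$ of color $i$, and write $w_\Gamma=\{w_p:p\in\Gamma\}$.
Let $\cD(\bv)$ be the ring of polynomials in commuting shift operators $\su_p$,
with coefficients in the field $\operatorname{Frac}R[w_{[\bv]}]$ and relations
$\su_pw_{p'}=(w_{p'}+\delta_{pp'}\hbar)\su_p$. The \emph{fundamental monopole
operator} (FMO) with dressing $g\in\cV_\bc\otimes\cV_{\bv-\bc}$ is
\begin{equation}\label{eq:FMO}
\M_\bc(g)=\sum_{\Gamma\subseteq[\bv],\ |\Gamma|=\bc}
g(w_\Gamma;w_{[\bv]\setminus\Gamma})\,
\eta(w_\Gamma,w_{[\bv]\setminus\Gamma})\prod_{p\in\Gamma}\su_p .
\end{equation}
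We take it to be zero if $\bc\not\le\bv$. The dressing is \emph{restricted} if
$g\in\cV_\bc$.

Two earlier results connect these operators with geometry. The quantized zastava
$\cA(\bv)$ embeds in $\cD(\bv)$, with its FMOs given by \eqref{eq:FMO}
(\cite[\S5]{BFN1}, \cite[Appendix A]{BFN2}), and it is generated by the FMOs
\cite[Proposition 3.1]{W}. The positive part $\cA^+(\bv)$ is by definition the
subalgebra generated by the FMOs with restricted dressing, so the second result
plays no role in the statements about $\cA^+$ and $\cS$.

Put $\frac12(\bc,\bc)=\sum_ic_i^2-\sum_{e:i\to j}c_ic_j$. Give
$\hbar,\theta_e,w_p$ degree $(\mathbf 0,1)$, and give $\su_{(i,r)}$ degree
$(\alpha_i,\,v_i-\sum_{e:i\to j}v_j)$. By \eqref{eq:FMO},
\begin{equation}\label{eq:degree}
\deg\M_\bc(g)=\big(\bc,\ \deg g+\tfrac12(\bc,\bc)\big).
\end{equation}
This defines the $\ZZ^I\times\ZZ$-grading on $\cA(\bv)$.

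\subsection{The big shuffle algebra}
The space $\cV=\bigoplus_\bk\cV_\bk$ is an associative algebra under the usual
shuffle product: for $f\in\cV_\bk$ and $g\in\cV_{\bk'}$,
\begin{equation}\label{eq:shuffle}
(f*g)(X)=\sum_{X=X'\sqcup X'',\ |X'|=\bk}f(X')\,g(X'')\,\zeta(X',X'').
\end{equation}
(The simple poles cancel by symmetry.) It is graded by placing a polynomial of
degree $d$ in $\cV_\bk$ in degree $(\bk,\ d+\sum_ik_i-\sum_{e:i\to j}k_ik_j)$.

\subsection{Wheel conditions}
A \emph{string} of color $i$ and length $m$ is a set
$[w]_m=\{w,w+\hbar,\dots,w+(m-1)\hbar\}$ of arguments of color $i$. Its
\emph{constant} is the nonzero element
\begin{equation}\label{eq:gamma}
\gamma_{i,m}=\prod_{0\le a<b<m}\zeta(w+a\hbar,w+b\hbar)
=\pm\, m!\prod_{0\le a<b<m}\ \prod_{h:i\to i}\big((b-a)\hbar-t_h\big)
\end{equation}
of $R$, where $h$ runs over the loops of $\overline Q$ at $i$. Note that
$\gamma_{i,1}=1$.

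\begin{Definition}\label{def:wheel}
Consider the following conditions on $f\in\cV_\bk$.
\begin{enumerate}
\item[(W1)] For each arrow $h:i\to j$ of $\overline Q$, $f$ vanishes when three
of its arguments, of colors $i,i,j$, are set equal to $x$, $x+\hbar$, $x+t_h$.
\item[(W2)] When the arguments of $f$ are specialized to a union of strings with
independent starting points, the result is divisible by the product of the
constants of these strings.
\end{enumerate}
The subspace $\cS'\subseteq\cV$ is defined by (W1), and the \emph{shuffle
algebra} $\cS$ by (W1) and (W2).
\end{Definition}

\begin{Remark}\label{rem:refined}
Together these are the refined wheel conditions of \cite[\S5.4]{MW}. For two
different strings $[w]_m$, $[w']_n$ of colors $i,j$ and an arrow $h:i\to j$, the
condition there is divisibility by
\[
\prod_{a=0}^{m-2}\prod_{b=0}^{n-1}(w'+b\hbar-w-a\hbar-t_h).
\]
The case $m=2$, $n=1$ gives (W1). Conversely, (W1) makes $f([w]_m\sqcup Y)$
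divisible by the distinct linear forms $y-w-a\hbar-t_h$, for $y\in Y$ of color
$j$ and $0\le a\le m-2$, and we may then specialize $Y$. The condition there for
edge loops is (W2). As in \cite[Definition 2.3]{JN2}, it must be understood as
divisibility by the \emph{product} over all strings; see Remark
\ref{rem:product}.
\end{Remark}

\section{Shuffle algebras}\label{sec:strings}

A \emph{column} is an element $g\Omega\in\cV_\bc$ with $g\in\cV_\bc$, where
$\bc=\mathbf 0$ is allowed. Its degree is $(\bc,\deg g+\frac12(\bc,\bc))$. This
section proves the following.

\begin{Theorem}\label{thm:columns}
$\cS$ is the subalgebra of $\cV$ generated by the columns.
\end{Theorem}

\subsection{Products of columns}
For a sequence $\uc=(\bc_0,\dots,\bc_{m-1})$ in $\NN^I$ and
$g\in\cV_{\bc_0}\otimes\dots\otimes\cV_{\bc_{m-1}}$, set
\begin{equation}\label{eq:P}
P_{\uc}(g)(X)=\sum_{\substack{X=X_0\sqcup\dots\sqcup X_{m-1}\\ |X_a|=\bc_a}}
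g(X_0;\dots;X_{m-1})\prod_a\Omega(X_a)\prod_{a<b}\zeta(X_a,X_b).
\end{equation}
If $g$ is a pure tensor, this is a shuffle product of $m$ columns. We call the
$X_a$ \emph{blocks}. In all specializations of \eqref{eq:P} below, arguments of
the same color remain distinct, so we may work term by term. Since
$\zeta(x+\hbar,x)=0=\Omega(\{x,x+\hbar\})$, we have the rule:
\begin{equation}\label{eq:rule}
\text{\emph{in a nonzero term, the members of a string lie in strictly
increasing blocks.}}
\end{equation}

For $\bn\in\NN^I$, let $\cS^\bn\subseteq\cS$ consist of the elements that, for
every $j$, vanish whenever their arguments contain a string of color $j$ and
length $n_j+1$. Call $\uc$ \emph{$\bn$-admissible} if, for every $j$, the color
$j$ occurs in $\bc_a$ only for $a<n_j$. Let $\cC^\bn$ be the span of the
$P_{\uc}(g)$ with $\uc$ $\bn$-admissible. Theorem \ref{thm:columns} will follow
once we show that $\cC^\bn=\cS^\bn$ for all $\bn$.

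\begin{Lemma}\label{lem:easy}
$\cC^\bn\subseteq\cS^\bn$.
\end{Lemma}

\begin{proof}
For $y=x+t_h$ as in (W1), we have $\zeta(x,y)=\zeta(y,x+\hbar)=0$ by
\eqref{eq:T}. A nonzero term of \eqref{eq:P} would therefore satisfy
\[
\operatorname{block}(y)\le\operatorname{block}(x)<\operatorname{block}(x+\hbar)
\le\operatorname{block}(y),
\]
which is impossible. This proves (W1). On a union of strings, \eqref{eq:rule}
shows that every nonzero term contains the product defining the constant of each
string. The remaining denominators are differences of members of different
strings, and these are coprime to every nonzero element of $R$. This proves
(W2). Finally, by \eqref{eq:rule} a string of length $n_j+1$ does not fit into
$n_j$ blocks.
\end{proof}

\subsection{Removing a string}\label{ssec:remove}
Fix $\bn\ne\mathbf 0$ and a color $i$ for which $m=n_i$ is maximal. In the rest
of this section $[w]$ denotes the string of color $i$ and length $m$ starting at
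$w$, and $\gamma=\gamma_{i,m}$. For $y$ of color $j$, define
\begin{equation}\label{eq:D}
D(w,y)=\big((y-w+\hbar)(w+m\hbar-y)\big)^{\delta_{ij}}
\prod_{a=0}^{m-2}T(w+a\hbar,y).
\end{equation}

\begin{Lemma}\label{lem:remove}
The formula
\begin{equation}\label{eq:partial}
f([w]\sqcup Y)=\gamma\,D(w,Y)\,(\partial_wf)(Y)
\end{equation}
defines an $R$-linear map $\partial_w:\cS^\bn\to R[w]\otimes\cS^\bn$ with kernel
$\cS^{\bn-\alpha_i}$. Here $\partial_wf=0$ if $f$ has fewer than $m$ variables of
color $i$.
\end{Lemma}

\begin{proof}
The left side of \eqref{eq:partial} vanishes if some $y\in Y$ of color $i$ equals
$w-\hbar$ or $w+m\hbar$, since this creates a string of length $m+1$. By (W1), it
vanishes on each linear factor of $T(w+a\hbar,y)$ for $0\le a\le m-2$. By (W2),
it is divisible by $\gamma$. The weights $t_h$ are distinct and nonzero modulo
$\ZZ\hbar$, so $\gamma$ and the linear factors of $D(w,Y)$ are pairwise coprime.
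Hence $\partial_wf$ is a polynomial, and it is symmetric in $Y$.

Now specialize $Y$ as in one of the conditions defining $\cS^\bn$. The left side
of \eqref{eq:partial} then vanishes or, in the case of (W2), becomes divisible by
$\gamma$ times the constants of the strings in $Y$. Meanwhile $D(w,Y)$ remains a
polynomial in $w$ with leading coefficient $\pm1$. So each coefficient of
$\partial_wf$ satisfies the condition. The description of the kernel is the
definition of $\cS^{\bn-\alpha_i}$.
\end{proof}

The next lemma says that $\partial_w$ shortens each of $m$ columns by one. Write
$\uc+\alpha_i$ for the sequence $(\bc_0+\alpha_i,\dots,\bc_{m-1}+\alpha_i)$.

\begin{Lemma}\label{lem:telescope}
For any sequence $\uc$ of length $m$ and any
$g\in\bigotimes_a\cV_{\bc_a+\alpha_i}$,
\[
P_{\uc+\alpha_i}(g)([w]\sqcup Y)=\gamma\,D(w,Y)\,P_{\uc}(g_w)(Y),
\]
where
$g_w(Y_0;\dots;Y_{m-1})=g\big(Y_0\sqcup\{w\};\dots;Y_{m-1}\sqcup\{w+(m-1)\hbar\}\big)$.
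\end{Lemma}

\begin{proof}
By \eqref{eq:rule}, only the terms with $X_a=Y_a\sqcup\{w+a\hbar\}$ for all $a$
survive. The factors of such a term that involve two members of the string give
$\gamma$. Those that involve two members of $Y$, together with $g$, give a term
of $P_{\uc}(g_w)$. It remains to see that the factors linking $y\in Y_b$ to the
string multiply to $D(w,y)$, whatever $b$ is. By \eqref{eq:T}, the factors $T$
contribute
\[
\prod_{a<b}T(w+a\hbar,y)\prod_{a>b}T(y,w+a\hbar)=\prod_{a=0}^{m-2}T(w+a\hbar,y).
\]
There are further factors only if $y$ has color $i$. With $s=y-w$, they are
\[
\prod_{a<b}\frac{s-(a-1)\hbar}{s-a\hbar}\cdot
\big((b-1)\hbar-s\big)\big(s-(b+1)\hbar\big)\cdot
\prod_{a>b}\frac{s-(a+1)\hbar}{s-a\hbar}=(s+\hbar)(m\hbar-s),
\]
where the two middle factors come from $\Omega(X_b)$.
\end{proof}

\subsection{Generation by columns}

\begin{proof}[Proof of Theorem \ref{thm:columns}]
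We prove $\cS^\bn=\cC^\bn$ by induction on $\sum_jn_j$. For $\bn=\mathbf 0$ both
sides are $R$. Otherwise choose $i$ and $m$ as in \S\ref{ssec:remove}. For
$r\ge0$ let $W=\{w_1,\dots,w_r\}$ and
$\partial^r=\partial_{w_r}\cdots\partial_{w_1}$, so that
\[
f([w_1]\sqcup\dots\sqcup[w_r]\sqcup Y)
=\gamma^r\prod_{a<b}D(w_a,[w_b])\cdot D(W,Y)\cdot(\partial^rf)(Y).
\]
Applying Lemma \ref{lem:telescope} twice gives
$\gamma^2D(w,[w'])=P_{(2\alpha_i,\dots,2\alpha_i)}(1)([w]\sqcup[w'])$, which is
symmetric in $w$ and $w'$. Therefore $\partial^rf$ is symmetric in $W$.

The kernels $K_r=\ker\partial^r$ form an exhaustive increasing filtration of
$\cS^\bn$ with $K_0=0$. By Lemma \ref{lem:remove}, we have an injection
\begin{equation}\label{eq:graded}
\partial^r:K_{r+1}/K_r\longrightarrow R[W]^{S_r}\otimes\cS^{\bn-\alpha_i}.
\end{equation}
We claim that every element of the target equals $\partial^rf$ for some
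$f\in\cC^\bn$. Any such $f$ lies in $K_{r+1}$. So the claim shows that
\eqref{eq:graded} is an isomorphism and that $K_{r+1}\subseteq\cC^\bn+K_r$ for
all $r$, which finishes the proof.

By the inductive hypothesis, the target is spanned by elements $P_{\uc}(g)$,
where $\uc$ is $(\bn-\alpha_i)$-admissible and
$g\in R[W]^{S_r}\otimes\bigotimes_a\cV_{\bc_a}$. As $m$ is maximal, we may take
$\uc$ of length $m$. Then $\uc+r\alpha_i$ is $\bn$-admissible, and Lemma
\ref{lem:telescope} gives $\partial^rP_{\uc+r\alpha_i}(G)=P_{\uc}(\rho(G))$,
where $\rho$ is the $R$-algebra homomorphism
\begin{gather*}
\rho:\bigotimes_a\cV_{\bc_a+r\alpha_i}\longrightarrow
R[W]^{S_r}\otimes\bigotimes_a\cV_{\bc_a},\\
G\longmapsto G\big(Y_0\sqcup W;\ Y_1\sqcup(W+\hbar);\ \dots;\
Y_{m-1}\sqcup(W+(m-1)\hbar)\big).
\end{gather*}
So it suffices to show that $\rho$ is onto. The last block $Y_{m-1}$ has no
variables of color $i$, so the image of $\rho$ contains $R[W]^{S_r}$. The image
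also contains the power sums, in each color, of $Y_a\sqcup(W+a\hbar)$. By
subtraction it contains those of $Y_a$, and these generate $\cV_{\bc_a}$.
\end{proof}

\section{Quantized limit zastava}\label{sec:limit}

\subsection{The homomorphism to difference operators}\label{ssec:FFT}
Fix $\bv$. For $p\in[\bv]$ put
$\varphi_p=\eta(w_p,w_{[\bv]\setminus\{p\}})\,\su_p$. By \eqref{eq:eta},
\begin{equation}\label{eq:commute}
\zeta(w_p,w_{p'})^{-1}\varphi_p\varphi_{p'}
=\zeta(w_{p'},w_p)^{-1}\varphi_{p'}\varphi_p\qquad(p\ne p').
\end{equation}

For a multiset $A:[\bv]\to\NN$, let $Z_A=\bigsqcup_p[w_p]_{A(p)}$ and
$|A|=|Z_A|$. Choose a word $p_1\cdots p_n$ in which each $p$ occurs $A(p)$ times.
The elements $\xi_a=w_{p_a}+\hbar\,\#\{b<a:p_b=p_a\}$ enumerate $Z_A$, and we
define
\[
\varphi^A=\prod_{a<b}\zeta(\xi_a,\xi_b)^{-1}\cdot\varphi_{p_1}\cdots\varphi_{p_n}.
\]
Each $\zeta(\xi_a,\xi_b)$ is finite and nonzero, because $\xi_b-\xi_a$ is a
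positive multiple of $\hbar$ when $p_a=p_b$. Thus $\varphi^A$ is a nonzero
multiple of $\su^A=\prod_p\su_p^{A(p)}$.

It does not depend on the word. Indeed, exchanging adjacent letters
$p_a\ne p_{a+1}$ exchanges $\xi_a$ and $\xi_{a+1}$. Moving
$\zeta(\xi_a,\xi_{a+1})^{-1}$ to the right past
$\varphi_{p_1}\cdots\varphi_{p_{a-1}}$ turns it into
$\zeta(w_{p_a},w_{p_{a+1}})^{-1}$, and \eqref{eq:commute} applies. For
$f\in\cV_\bk$ we set
\begin{equation}\label{eq:FFT}
\Phi^+_\bv(f)=\sum_{|A|=\bk}f(Z_A)\,\varphi^A .
\end{equation}

\begin{Proposition}\label{prop:FFT}
The map $\Phi^+_\bv:\cV\to\cD(\bv)$ is a homomorphism of $R$-algebras, and
$\Phi^+_\bv(g\Omega)=\M_\bc(g)$ for all $g\in\cV_\bc$.
\end{Proposition}

\begin{proof}
Let $C=A+B$. Concatenating words for $A$ and $B$ gives
\[
f(Z_A)\varphi^A\cdot g(Z_B)\varphi^B
=f(Z_A)\,g(Z_C\setminus Z_A)\,\zeta(Z_A,Z_C\setminus Z_A)\,\varphi^C .
\]
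Since $\zeta(x+\hbar,x)=0$, a splitting $Z_C=X'\sqcup X''$ contributes to
\eqref{eq:shuffle} only if $X'$ meets every string in an initial segment, that
is, only if $X'=Z_A$ for some $A\le C$. Summing over $A$ and $B$, we get
$\Phi^+_\bv(f)\Phi^+_\bv(g)=\Phi^+_\bv(f*g)$.

Next, $\Omega(Z_A)=0$ unless $A$ is a subset $\Gamma\subseteq[\bv]$. In that case
\eqref{eq:eta}, applied to each pair of letters, gives
$\varphi^\Gamma=\Omega(w_\Gamma)^{-1}\eta(w_\Gamma,w_{[\bv]\setminus\Gamma})\,\su^\Gamma$.
So for $f=g\Omega$, formula \eqref{eq:FFT} becomes \eqref{eq:FMO}.
\end{proof}

\begin{Remark}
On $\cS$, the map \eqref{eq:FFT} is the FFT homomorphism, which is written in
\cite[\S5.3]{MW} using Pochhammer symbols. Indeed, both send
$g\in\cS_{\alpha_i}$ to $\M_{\alpha_i}(g)$. These values determine an $R$-algebra
map $\cS\to\cD(\bv)$ by the first assertion of Theorem \ref{thm:spherical}, whose
proof does not use the present section.
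\end{Remark}

\subsection{Isomorphism with $\cA^+$}

\begin{proof}[Proof of Theorem \ref{thm:iso} for the positive part]
By Theorem \ref{thm:columns} and Proposition \ref{prop:FFT}, the map
$\Phi^+_\bv$ carries generators of $\cS$ onto generators of $\cA^+(\bv)$. It
preserves their degrees by \eqref{eq:degree}. Hence it is a graded surjection
$\cS\to\cA^+(\bv)$.

By \eqref{eq:FFT}, its kernel in $\cS_\bk$ consists of those $f$ with $f(Z_A)=0$
for all multisets $A$ of size $\bk$ supported on $[\bv]$. Thus
$\ker\Phi^+_\bv\subseteq\ker\Phi^+_{\bv'}$ for $\bv'\le\bv$, and $\Phi^+_{\bv'}$
factors through a unique graded surjection $\cA^+(\bv)\to\cA^+(\bv')$. These
surjections send $\M_\bc(g)$ to $\M_\bc(g)$ and form an inverse system.

If $\bv\ge\bk$, we may take $A$ to be the subset $[\bk]$. Then $f(Z_A)$ is $f$
with its variables renamed. So $\cS_\bk\to\cA^+(\bv)_\bk$ is bijective for all
$\bv\ge\bk$, and $\cS\cong\cA^+$.
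\end{proof}

\begin{Remark}
The filtrations by multipartitions in \cite{MW} are described by the vanishing of
$f(Z_A)$ on one side and of the coefficient of $\su^A$ on the other. By
\eqref{eq:FFT}, the isomorphism respects them.
\end{Remark}

\begin{Remark}\label{rem:product}
The theorem would fail if (W2) asked only for divisibility by each constant
separately. For the Jordan quiver, let $\Omega_n$ be the column $\Omega$ in $n$
variables, and take $m=2$, so that $\gamma=-2t_et_{\bar e}$. Modulo $t_e$ or
$t_{\bar e}$ we have $\Omega_a*\Omega_b\equiv\binom{a+b}{a}\Omega_{a+b}$. Hence
$f=(\Omega_2*\Omega_2-2\,\Omega_3*\Omega_1+2\,\Omega_4)/\gamma$ is a polynomial.
It satisfies (W1) and vanishes on strings of length $3$. Since
$\Omega_1*\Omega_1-2\Omega_2=\gamma$, Lemma \ref{lem:telescope} gives
$f([w]_2\sqcup Y)=\gamma D(w,Y)$. On two strings of length $2$ this is divisible
by $\gamma$ but not by $\gamma^2$, so $\Phi^+_2(f)$ has a pole along $\gamma=0$.
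\end{Remark}

\subsection{The extended shuffle algebra and $\cA$}
Let $\Lambda=R[Q_i^{(r)}:i\in I,\ r\ge1]$ with $\deg Q_i^{(r)}=(\mathbf 0,r)$,
and put $Q_i(z)=1+\sum_rQ_i^{(r)}z^{-r}$. The algebra $\ext=\Lambda\otimes\cS$ is
the smash product defined by
\begin{equation}\label{eq:smash}
f\cdot Q_i(z)=Q_i(z)\cdot
\Big(f\prod_{x\text{ of color }i}\frac{z-x-\hbar}{z-x}\Big),\qquad f\in\cS_\bk,
\end{equation}
where $x$ runs over the variables of $f$. For $F\in\Lambda\otimes\cS_\bk$, let
$F(w_{[\bv]};X)$ be the result of substituting
$Q_i(z)\mapsto\prod_{r=1}^{v_i}(1-w_{(i,r)}z^{-1})$, and set
\[
\Phi_\bv(F)=\sum_{|A|=\bk}F(w_{[\bv]};Z_A)\,\varphi^A .
\]

\begin{proof}[End of the proof of Theorem \ref{thm:iso}]
On $Z_A$, the product in \eqref{eq:smash} telescopes to
$\prod_p(z-w_p-A(p)\hbar)/(z-w_p)$, over $p$ of color $i$. This is the factor
produced by moving $\su^A$ past the image of $Q_i(z)$, so $\Phi_\bv$ is a graded
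homomorphism. Using power sums, we can write any dressing as a sum of products
$g_0g_1$, with $g_0$ symmetric in all of $w_{[\bv]}$ and $g_1$ restricted. Since
$\M_\bc(g_0g_1)=g_0\M_\bc(g_1)$, the image of $\Phi_\bv$ is $\cA(\bv)$.

Let $\bv'\le\bv$, and let a tilde denote the substitution $w_p=0$ for
$p\notin[\bv']$. If $A$ is supported on $[\bv']$, this substitution turns
$F(w_{[\bv]};Z_A)$ into $F(w_{[\bv']};Z_A)$. Hence
$\ker\Phi_\bv\subseteq\ker\Phi_{\bv'}$, which gives $\Phi_{\bv,\bv'}$. From the
decomposition of dressings above,
\[
\Phi_{\bv,\bv'}\big(\M_\bc(g)\big)=
\begin{cases}\M_\bc(\widetilde g),&\bc\le\bv',\\ 0,&\text{otherwise.}\end{cases}
\]
These are therefore the quantized closed embeddings of \cite{MW}.

Finally, a fixed bidegree $(\bk,d)$ of $\ext$ involves only those $Q_i^{(r)}$
with $r\le N$, for some $N$. If $v_i\ge k_i+N$ for all $i$, their images and the
variables $w_{[\bk]}$ are algebraically independent over $R$. Taking $A=[\bk]$,
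we see that $\Phi_\bv$ is then bijective in this bidegree. Thus $\ext\cong\cA$.
\end{proof}

\subsection{The monopole formula and Kac polynomials}
Let $\bla=(\lambda_i)_{i\in I}$ be a tuple of partitions, and let
$\bc_0\ge\bc_1\ge\cdots$ in $\NN^I$ record its column lengths. Put
$|\bla|=\sum_a\bc_a$ and $(\bla,\bla)=\sum_a(\bc_a,\bc_a)$. Let
$b_\bla(q)=\prod_{i\in I}\prod_{k\ge1}\prod_{s=1}^{m_{i,k}}(1-q^s)$, where
$m_{i,k}$ is the number of parts of $\lambda_i$ equal to $k$.

\begin{Corollary}\label{cor:hilbert}
The Hilbert series of $\cA^+$ is
\begin{equation}\label{eq:hilbert}
\frac{1}{(1-q)^{|E|+1}}\sum_\bla\frac{q^{\frac12(\bla,\bla)}}{b_\bla(q)}\,\bz^{|\bla|}.
\end{equation}
That of $\cA$ is obtained by multiplying by $\prod_{r\ge1}(1-q^r)^{-|I|}$.
\end{Corollary}

\begin{proof}
We show by induction that the series of $\cS^\bn$ is the part of
\eqref{eq:hilbert} in which each $\lambda_j$ has parts at most $n_j$. This is
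clear for $\bn=\mathbf 0$. Otherwise, with $i,m$ as in \S\ref{ssec:remove}, each
such $\bla$ arises uniquely from a tuple $\bmu$ allowed for $\bn-\alpha_i$ by
adding $r\ge0$ parts equal to $m$ to $\mu_i$.

The element $P_\bla=P_{\uc}(1)$ has degree $(|\bla|,\frac12(\bla,\bla))$. By
Lemma \ref{lem:telescope} we have $\partial^rP_\bla=P_\bmu$, so these elements
are nonzero by induction. On $\cS^\bn_{|\bla|}$ the map $\partial^r$ lowers the
$\ZZ$-degree by a constant, which must therefore be
$\frac12(\bla,\bla)-\frac12(\bmu,\bmu)$. Also
$b_\bla(q)=b_\bmu(q)\prod_{s=1}^r(1-q^s)$. So the isomorphism \eqref{eq:graded}
converts the term of $\bmu$ into the term of $\bla$, completing the induction.
Now use $\cS_\bk=\cS^\bk_\bk$ and Theorem \ref{thm:iso}.
\end{proof}

As observed in \cite{MW}, Hua's identity \cite[Theorem 4.9]{Hua} evaluates the
sum in \eqref{eq:hilbert} as the plethystic exponential of
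$\frac{q}{1-q}\sum_\alpha A_\alpha(q^{-1})\bz^\alpha$, where the $A_\alpha$ are
the Kac polynomials of $Q$.

\section{Spherical generation and Negu\c{t}'s conjecture}\label{sec:spherical}

An $\NN^I$-graded algebra is \emph{spherically generated} if its components of
degrees $\mathbf 0$ and $\alpha_i$, $i\in I$, generate it. Let $X$ be a set of
variables of size $\bc$. For a total order $\sigma$ on $X$, put
\[
T_\sigma=\prod_{x<_\sigma y}T(x,y),\qquad
\zeta_\sigma=\prod_{x<_\sigma y}\zeta(x,y).
\]

\begin{Lemma}\label{lem:unit}
The polynomials $T_\sigma$ generate the unit ideal of $R[M^{-1}][X]$.
\end{Lemma}

\begin{proof}
Let $\mathfrak m$ be a maximal ideal. For distinct $x,y\in X$, draw an arrow
$x\to y$ if $T(x,y)\in\mathfrak m$. In that case $y-x\equiv t_h$ modulo
$\mathfrak m$, for some arrow $h$ of $\overline Q$ from the color of $x$ to the
color of $y$. Summing these congruences around an oriented cycle would put an
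element of $M$ in $\mathfrak m$. So there are no oriented cycles, and we can
choose $\sigma$ such that $x\to y$ implies $y<_\sigma x$. Then
$T_\sigma\notin\mathfrak m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spherical}]
If $h$ is a loop with reverse $\bar h$ and $n\ge1$, then
$n\hbar-t_h=nt_{\bar h}+(n-1)t_h$ lies in $M$. By \eqref{eq:gamma}, all string
constants are therefore units in $R[M^{-1}]$. Hence
$\cS'[M^{-1}]=\cS[M^{-1}]$.

Let $\mathcal B\subseteq\cS[M^{-1}]$ be the $R[M^{-1}]$-subalgebra generated by
the elements in one variable. By Theorem \ref{thm:columns}, it suffices to show
that $\mathcal B$ contains every column $g\Omega\in\cV_\bc$. Let
$\operatorname{Sym}$ denote the sum over color-preserving permutations of $X$. If
$\sigma$ is the order $x_1<\dots<x_n$, then
\[
\operatorname{Sym}\big(x_1^{a_1}\cdots x_n^{a_n}\,\zeta_\sigma\big)
=x_1^{a_1}*\dots*x_n^{a_n}.
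\]
Thus $\operatorname{Sym}(G\zeta_\sigma)\in\mathcal B$ for every
$G\in R[M^{-1}][X]$. By Lemma \ref{lem:unit} we may write
$1=\sum_\sigma G_\sigma T_\sigma$. Multiplying by $g\Omega$ gives
\[
g\Omega=\sum_\sigma\Big(g\,G_\sigma
\prod_{\substack{x<_\sigma y\\ \text{of the same color}}}(x-y)(y-x-\hbar)\Big)\,
\zeta_\sigma .
\]
Apply $\operatorname{Sym}$. The left side is multiplied by the unit
$\prod_ic_i!$, and the right side lands in $\mathcal B$. So
$\mathcal B=\cS[M^{-1}]$.

By Theorem \ref{thm:iso}, it follows that $\cA^+[M^{-1}]$ is generated over
$R[M^{-1}]$ by the elements $\M_{\alpha_i}(x^r)$, for $i\in I$ and $r\ge0$.
Together with the $Q_i^{(r)}$, they generate $\cA[M^{-1}]$ and each of its
quotients $\cA(\bv)[M^{-1}]$.
\end{proof}

\end{document}
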